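# All Off-Shell Interactions of Spinning Particles for Large N-Extended Supersymmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the invariant interactions of finite linear off-shell world-line multiplets for every $N$ and every number of derivatives. After an automorphic duality map, each interaction is a sum of integrals over at least half of superspace, so its dimension is at least $N/4$. For spinning particles with any auxiliary fields, every invariant of dimension $\Delta$ is a full superspace integral plus a polynomial of degree less than $2\Delta$. The least dimension of a spinning particle interaction is exactly $\lceil N/4\rceil$ for $N\ge5$. All of these actions couple to 1D supergravity.

## 1. Introduction

The spinning particle [1] is one of the few systems for which off-shell actions are known with arbitrarily many supercharges. Gates and Rana [2] built its multiplets from the ${\cal GR}({\rm d},N)$ algebras, gave a free action for every $N$, and coupled it to world-line supergravity. The representation theory has since been developed much further [3, 4], and the auxiliary field problem is still being studied [5].

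Much less is known about the actions these representations admit. Two-derivative models have been worked out for many multiplets with $N\le8$ [6–8]. For example, Kuznetsova, Rojas and Toppan [7] found that the $(1,8,7)$ multiplet has just one two-derivative interaction, which is cubic. Toppan [9] asked whether an off-shell sigma model with non-trivial metric exists for any $N\ge9$. Classifications to all orders exist in other settings, through superspace cohomology or superconformal representations [10]. We know of none for world-line multiplets with arbitrary $N$.

Here we pass from the free action of [2] to all interacting actions, keeping $N$ arbitrary.

* Theorem 1 lists all interactions of the two-level, or valise, multiplets.
* Theorem 2 extends the list to every multiplet and gives the bound $\Delta\ge N/4$. Its two-derivative case answers Toppan's question negatively for linear multiplets.
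* Theorems 3 and 4 treat spinning particles and find the exact dimensions at which interactions begin.

The starting point is a change of variables. If the frequencies at an $n$-point vertex are written as $\lambda_a^2$, the supersymmetry Ward identities become the Dirac constraints of a massless spinning particle with $n$-dimensional momentum $\lambda$. They then have a hidden $so(n)$ symmetry, which suffices to solve them.

A similar rotation of the legs is known for three-dimensional amplitudes [11]. Section 2 adapts the Borel–Weil argument and Parthasarathy's Casimir argument [12]. Theorem 3 uses the Bernstein–Gelfand–Gelfand method [13], which was applied to world-line multiplets in [4].

## 2. Algebraic Elements of Off-Shell Vertices

Let $\mathbb S$ be a finite-dimensional complex representation of

$$\{\gamma_I^a,\gamma_J^b\}=2\delta_{IJ}\delta^{ab},\qquad I=1,\dots,N,\quad a=1,\dots,n. \tag{2.1}$$

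For $x\in\mathbb C^N$ and $y\in\mathbb C^n$, write $\gamma_I(y)=y_a\gamma^a_I$ and $\gamma(x,y)=x^I\gamma_I(y)$. Commuting algebras $so(N)$ and $so(n)$ act on $\mathbb S$ through

$$J_{IJ}=\tfrac14\sum_a[\gamma_I^a,\gamma_J^a],\qquad K(y,y')=\tfrac14\sum_I[\gamma_I(y),\gamma_I(y')]. \tag{2.2}$$

The identities we need are collected in Appendix A.

Let $U\subset\mathbb C^N$ be an isotropic subspace with basis $u_1,\dots,u_r$. Complete this basis by mutually orthogonal null vectors $\bar u_i$ with $u_i\cdot\bar u_j=\delta_{ij}$, and by orthonormal vectors $x_1,\dots,x_{N-2r}$ orthogonal to both sets. Call $w\in\mathbb S$ *$U$-chiral* if $\gamma(u,y)w=0$ for all $u\in U$ and all $y$.

**Lemma.** *Let $v\in\mathbb S$ be a highest weight vector of $so(N)\oplus so(n)$ with $so(n)$ weight $(\nu_1,\nu_2,\dots)$, where $\nu_1=0$ if $n=1$. If an integer $r\ge0$ obeys $|\nu_1|\le N/2-r$, then $v$ is $U$-chiral for some $U$ of dimension $r$.*

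*Proof.* We may assume $r\ge1$, so that $N\ge2$. Let $\Lambda$ be the weight of $v$ and $\rho$ the half-sum of positive roots. By (A.4) the total Casimir is constant on $\mathbb S$. Hence $|\Lambda'+\rho|$ is the same for all highest weights $\Lambda'$ in $\mathbb S$.

Every weight $\eta$ of an irreducible module with highest weight $\Lambda'$ obeys $|\eta+\rho|\le|\Lambda'+\rho|$ [14]. Therefore a generator $\gamma(x,y)$ of weight $\beta\ne0$ annihilates $v$ whenever $\langle\Lambda+\rho,\beta\rangle\ge0$.

Write $\Lambda+\rho=(a_1,a_2,\dots;b_1,b_2,\dots)$, with $b_1=0$ if $n=1$. We have $a_1\ge|a_i|$ and $b_1\ge|b_j|$, after reversing the orientation of any $so(2)$ factor if necessary.

Suppose $b_1>a_1$. Then $\gamma_I(y_1)v=0$ for all $I$, where $y_1$ is the highest vector of $\mathbb C^n$. By (A.2) this gives $|\nu_1|=N/2$, contrary to hypothesis. So $a_1\ge b_1$, and $\gamma(u_1,y)v=0$ for all $y$, where $u_1$ is the highest vector of $\mathbb C^N$.

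The common kernel of the $\gamma(u_1,y)$ represents (2.1) with $N-2$ in place of $N$. By (A.3), the generators $K$ reduce on it to those of the smaller algebra. Thus $v$ is again a highest weight vector with the same $\nu$. Induction, with $(N,r)$ replaced by $(N-2,r-1)$, finishes the proof. ∎

Now consider $\mathbb S$-valued polynomials $V(\lambda)$ on the cone $\lambda\cdot\lambda=0$ in $\mathbb C^n$. On these the operators $Q(x)=\gamma(x,\lambda)$ anticommute. Define the product of $N-r$ factors

$$Q^{(U)}=Q(\bar u_1)\cdots Q(\bar u_r)\,Q(x_1)\cdots Q(x_{N-2r}). \tag{2.3}$$

Let $Z_k$ be the space of homogeneous $V$ of degree $k$ annihilated by every $Q(x)$.

**Proposition.** *Let $n\ge3$. If $k<N/2$, then $Z_k=0$. Otherwise put $r=\max(0,N-k)$. Then $Z_k$ is spanned by*

$$p(\lambda)\,Q^{(U)}w,\qquad \dim U=r,\quad w\ \ U\text{-chiral},\quad \deg p=k-N+r. \tag{2.4}$$

*Proof.* The functions (2.4) lie in $Z_k$. The group $Spin(N)$ acts on values, and $Spin(n)$ acts by $(gV)(\lambda)=gV(g^{-1}\lambda)$. Both groups preserve $Z_k$ and the span of (2.4). It is therefore enough to show that each highest weight vector $V\in Z_k$ has the form (2.4).

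Choose null vectors $y_\pm$ with $y_+\cdot y_-=1$, and let $\mathbb C^{n-2}$ be their orthogonal complement. As raising operators of $so(n)$ take those of $so(n-2)$, together with $K(y_+,y)$ for $y\in\mathbb C^{n-2}$.

*Step 1: one value determines $V$.* By (A.1), $\exp K(y_+,y)$ sends $y_-$ to $y_--y-\frac12(y\cdot y)\,y_+$. These points and their multiples are dense in the cone, which is irreducible for $n\ge3$. So a homogeneous function invariant under all $K(y_+,y)$ is determined by its value at $y_-$. In particular $v=V(y_-)\neq0$.

*Step 2: the weights.* The condition $Q(x)V=0$ places $v$ in the common kernel $\mathbb T$ of the $\gamma_I(y_-)$. This kernel represents (2.1) with $n-2$ in place of $n$, and the $J_{IJ}$ reduce on it to those of the smaller algebra. Since $so(N)\oplus so(n-2)$ fixes $y_-$, the vector $v$ is a highest weight vector in $\mathbb T$. Let $\nu$ be its $so(n-2)$ weight.

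By (A.2), $K(y_+,y_-)v=-\frac N2v$. The rescaling of the argument $y_-$ contributes a further $k$, so the $so(n)$ weight of $V$ is $(k-\frac N2,\nu)$. A highest weight is dominant, and hence

$$k-N/2\ \ge\ |\nu_1|\ \ge\ 0. \tag{2.5}$$

This proves the first assertion. For $k<N$ it reads $|\nu_1|\le N/2-r$. The Lemma, applied to $\mathbb T$, then supplies $U$ of dimension $r$ with $\gamma(u,y)v=0$ for $u\in U$ and $y\in\mathbb C^{n-2}$. For $k\ge N$ take $U=0$.

*Step 3: reconstruction.* Set

$$w=\prod_i\gamma(u_i,y_+)\prod_j\gamma(x_j,y_+)\,v. \tag{2.6}$$

The factors in (2.6) anticommute and square to zero, so each of them annihilates $w$. The operators $\gamma(u,y_-)$ and $\gamma(u,y)$, with $u\in U$ and $y\in\mathbb C^{n-2}$, anticommute with every factor and annihilate $v$. Thus $w$ is $U$-chiral. Every term of $K(y_+,y)$ in (A.3) contains an annihilator of $w$, so $K(y_+,y)w=0$.

It follows that $(y_+\cdot\lambda)^{k-N+r}Q^{(U)}w$ has degree $k$ and is invariant under the $K(y_+,y)$. At $\lambda=y_-$, each factor of $Q^{(U)}$ removes one factor of (2.6), leaving $\pm2^{N-r}v$. By Step 1 this function equals $\pm2^{N-r}V$. ∎

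## 3. 1D Supersymmetry and Its Interactions

A *multiplet* is a finite set of unconstrained fields, with dimensions in $\{0,\frac12,1,\dots\}$, on which odd derivations $Q_I$ of dimension $\frac12$ act linearly and satisfy

$$\{Q_I,Q_J\}=2\delta_{IJ}\,\partial,\qquad \partial=\partial/\partial\tau. \tag{3.1}$$

It may be reducible, so any finite collection of multiplets is included. We absorb factors of $i$ and complexify. Real invariants are recovered by taking real and imaginary parts. We write $M$ for the span of the fields and their derivatives.

The symbol $\int L$ denotes a Lagrangian modulo total derivatives. An *interaction* is a non-zero invariant $\int L$ of degree $n\ge3$ in the fields. We write $\Delta$ for the dimension of $L$, so the usual kinetic term has $\Delta=2$.

A *valise* is built from a graded Clifford module $S=S_0\oplus S_1$. Its generators $\gamma_I$ are the matrices $\Gamma_I$ formed in [2] from ${\rm L}_I$ and ${\rm R}_I$. The lower fields $\phi\in S_0$ have a common dimension $h$ and may have either statistics. The upper fields $\psi\in S_1$ have dimension $h+\frac12$, and

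$$Q_I\phi=\gamma_I\phi,\qquad Q_I\psi=\partial\,\gamma_I\psi. \tag{3.2}$$

The *order* of a Lagrangian is $k=2(\Delta-nh)$. A field is $U$-chiral if $Q(u)=u^IQ_I$ annihilates it for all $u\in U$. If $W$ is built from such fields, then $\int Q^{(U)}W$ is invariant, because the $Q_I$ anticommute under the integral. It is an integral over $N-r$ of the odd coordinates of superspace.

**Theorem 1.** *For any valise and any $N$, the interactions of order $k$ are as follows.*

1. *For $k<N/2$ there are none.*
2. *For $N/2\le k<N$ they are the sums of terms $\int Q^{(U)}W$, where $\dim U=N-k$ and $W$ is a polynomial in undifferentiated $U$-chiral lower fields.*
3. *For $k\ge N$ they are the full superspace integrals $\int Q_1\cdots Q_NW$.*

*Proof.* Represent $\partial^p\phi$ by $\lambda^{2p}\phi$ and $\partial^p\psi$ by $\lambda^{2p+1}\psi$. Then (3.2) becomes $Q_I=\lambda\gamma_I$.

A Lagrangian of degree $n$ and order $k$ becomes a polynomial of degree $k$ in $\lambda_1,\dots,\lambda_n$ with values in the graded tensor power $\mathbb S=S^{\otimes n}$. On such polynomials

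$$Q_I=\sum_a\lambda_a\gamma_I^a,\qquad \partial=\lambda\cdot\lambda, \tag{3.3}$$

where the $\gamma_I^a$ obey (2.1). Discarding total derivatives means restricting to the cone.

The polynomials that arise are exactly those fixed by a finite group $G$. It is generated by the graded permutations of the legs, and by the reflections $\lambda_a\to-\lambda_a$ accompanied by a sign on $S_1$ in the $a$-th factor. This group commutes with the $Q_I$. So the invariants are the $G$-fixed elements of $Z_k$.

Expand such an element in the functions (2.4) and average over $G$. The $U$-chiral subspace of $\mathbb S$ is the $n$-th tensor power of the $U$-chiral subspace of $S$, and $G$ preserves it. The average of $p(\lambda)w$ is therefore a Lagrangian $W$ in $U$-chiral fields. For $k<N$ it has order zero. ∎

For even $N$ and $\dim U=N/2$, these invariants do not vanish accidentally. If $w$ is $U$-chiral and $y\cdot\lambda=1$, then

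$$\gamma(u_1,y)\cdots\gamma(u_{N/2},y)\,Q^{(U)}w=\pm2^{N/2}w. \tag{3.4}$$

So $\int Q^{(U)}W\ne0$ for every non-zero polynomial $W$ of degree $n\ge2$ in undifferentiated $U$-chiral lower fields.

As an example, let $N$ be even and $S$ irreducible, with bosonic lower fields. The lowest interactions are spanned by $\int Q^{(U)}z_U^n$, where $z_U\in S_0$ is the pure spinor annihilated by $U$. These form one orbit of highest weight vectors, whose weight is $n-2$ times that of $S_0$.

For $N=8$ they therefore correspond to harmonic polynomials of degree $n-2$ in eight variables. This agrees with the known harmonic conformal factor of the $(8,8,0)$ model [6]. For $N=16$ they are four-derivative couplings, with 128 cubic terms, 6435 quartic terms, and so on.

General multiplets are reached through the automorphic duality (AD) map [2, 3]. Suppose all fields of $M$ have dimension at least $h$. The part of $M[\partial^{-1}]$ of dimension at least $h$ is a valise $\widehat M\supset M$. Choose bases $\varphi_A$ of its two levels adapted to the increasing subspaces $\{\varphi:\partial^p\varphi\in M\}$. The component fields of $M$ can then be taken as

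$$\Phi_A=\partial^{\,p_A}\varphi_A,\qquad p_A\ge0. \tag{3.5}$$

**Theorem 2.** *The substitution (3.5) maps the interactions of $M$ bijectively onto those interactions of Theorem 1 whose Euler–Lagrange expressions contain no $\partial^j\varphi_A$ with $j<p_A$. In particular, every interaction of degree $n$ obeys*

$$\Delta\ \ge\ \tfrac12\lceil N/2\rceil+nh\ \ge\ N/4. \tag{3.6}$$

*Proof.* An integral of degree $n$ is a graded-symmetric array $L_{A_1\dots A_n}$ with entries in $\mathbb C[\omega_1,\dots,\omega_n]/(\sum_a\omega_a)$, where $\omega_a$ differentiates the $a$-th field. This ring is a unique factorization domain. The substitution (3.5) commutes with the $Q_I$ and multiplies each entry by $\prod_a\omega_a^{p_{A_a}}$. Hence it is injective, and an integral is invariant exactly when its image is.

The Euler–Lagrange expressions are read off by eliminating $\omega_n$. The stated condition therefore says that each entry is divisible by $\omega_1^{p_{A_1}}$, and so, by symmetry, by each $\omega_a^{p_{A_a}}$. For $n\ge3$ the $\omega_a$ are pairwise coprime. The condition is thus equivalent to divisibility by the product, which characterizes the image. The bound follows from part 1 of Theorem 1. ∎

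These results also constrain Lagrangians that depend smoothly on the dimension-zero bosons, on a convex domain. Constant shifts of those bosons commute with the $Q_I$. So each homogeneous Taylor term about any point is invariant. If the terms above a fixed degree are trivial at every point, the Euler–Lagrange expressions are polynomial. The Lagrangian is then polynomial up to a total derivative.

Thus *every invariant Lagrangian with $\Delta<N/4$ is at most quadratic*. A curved target metric ($\Delta=2$) requires $N\le8$, and a non-constant magnetic field ($\Delta=1$) requires $N\le4$. In particular, the $N=16$ multiplet $(44,128,84)$ considered in [9] has no two-derivative interaction. Free actions escape the bound because dominance imposes no condition when $n=2$.

## 4. Interacting Off-Shell Spinning Particles

We call $M$ a *spinning particle multiplet* if it has the following properties.

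* Its bosons have integer dimension and its fermions half-integer dimension.
* Its dimension-zero fields are coordinates $X^\mu$, $\mu=1,\dots,D$.
* The $ND$ fermions $\Psi^\mu_I=Q_IX^\mu$ are linearly independent.

The remaining fields are arbitrary. The universal multiplet of [2] is an example, with or without its momentum and mass multiplets.

**Theorem 3.** *For a spinning particle multiplet, every invariant of degree $n\ge\max(1,2\Delta)$ equals $\int Q_1\cdots Q_NW$, with $W$ local in the fields of $M$.*

*Proof.* Put $k=2\Delta$. Let ${\cal F}_j$ be the finite-dimensional space of integrals of degree $n$ and dimension $j/2$. It vanishes for $j<0$. For each $u\neq0$, the operator $Q(u)$ makes ${\cal F}$ into a complex. We first find where this complex is exact, using that $\partial$ is injective on Lagrangians of positive degree.

Suppose $Q(u)L=\partial Y$. If $u\cdot u\ne0$, then $L-Q(u)Y/(u\cdot u)$ is annihilated by $Q(u)$. It is then annihilated by $\partial$, so it vanishes. The complex is exact everywhere in this case.

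If $u\cdot u=0$, then $Q(u)$ is a differential on $M$. It is injective on the span of the $X^\mu$, so its cohomology on $M$ begins at dimension $\frac12$ or higher. By the Künneth formula, its cohomology on Lagrangians of degree $n$ begins at dimension $n/2$ or higher.

Let $L$ have dimension below $n/2$. From $\partial Q(u)Y=0$ we get $Q(u)Y=0$, so $Y=Q(u)Y'$. Then $L-\partial Y'$ is closed, hence exact. As $k\le n$, the complex is exact at ${\cal F}_j$ for all $j<k$ and all $u\ne0$.

For $j\le k$ the images $Q(u){\cal F}_{j-1}$ therefore have constant dimension. They form vector bundles ${\cal B}_j$ on $\mathbb P^{N-1}$, with exact sequences

$$0\to{\cal B}_{j-1}(-1)\to{\cal F}_{j-1}\otimes{\cal O}(-1)\to{\cal B}_j\to0. \tag{4.1}$$

An invariant in ${\cal F}_k$ lies in the fibre of ${\cal B}_k$ over each non-null $u$. By continuity it lies in every fibre, so it is a section of ${\cal B}_k$.

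The bundles ${\cal O}(-1),\dots,{\cal O}(1-N)$ have no cohomology, and $H^{N-1}({\cal O}(-N))=\mathbb C$. The long exact sequences of (4.1) thus give a surjection

$${\cal F}_{k-N}\ \twoheadrightarrow\ H^{N-1}\big({\cal B}_{k-N+1}(1-N)\big)\cong\dots\cong H^0({\cal B}_k), \tag{4.2}$$

which is natural under maps commuting with the $Q_I$.

Apply the same construction to the free exterior module ${\cal P}=\Lambda[Q_1,\dots,Q_N]\otimes{\cal F}_{k-N}$, which is exact for every $u\ne0$. The evident map ${\cal P}\to{\cal F}$ is the identity in degree $k-N$. By (4.2), every section of ${\cal B}_k$ comes from ${\cal P}_k$. The image of ${\cal P}_k$ is $Q_1\cdots Q_N{\cal F}_{k-N}$. ∎

So, as a power series in the fields, every invariant is a full superspace integral plus a polynomial of degree less than $2\Delta$. At each dimension only finitely many independent couplings are not full superspace integrals. For $\Delta<N/2$, even a smooth invariant is polynomial.

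In particular, for $N\ge5$ the metric in a two-derivative action is at most linear in $X$. The restriction found in [7] for the $(1,8,7)$ multiplet therefore holds for every choice of auxiliary fields.

An action must be Grassmann even, so for spinning particles $\Delta$ is an integer.

**Theorem 4.** *Among all spinning particle multiplets with a given $D\ge2$, the least dimensions at which couplings occur are those of Table I.*

| $N$ | first interaction | first non-polynomial coupling |
|---|---|---|
| $1,2$ | $1$ | $1$ |
| $3,4$ | $2$ | $2$ |
| $N\ge5$ | $\lceil N/4\rceil$ | $\lceil N/2\rceil$ |

**Table I**

*Proof.* The lower bounds follow from Theorems 2 and 3. For $N=3,4$, an interaction with $\Delta=1$ would be a full superspace integral by Theorem 3, and no such integral has that dimension.

Forgetting some supercharges turns a spinning particle multiplet into another one, so in constructing examples we may round $N$ up. For even $N$, an unconstrained superfield admits $\int Q_1\cdots Q_Nf(X)$ with arbitrary $f$. This settles the last column and the first two rows.

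It remains to construct an interaction with $\Delta=N/4$ when $N=2\ell$, with $\ell\ge4$ even. Take the valise on the Fock space $S=\Lambda^\bullet\mathbb C^\ell$, with the even forms as bosons of dimension zero. Let $U$ and $\bar U$ be spanned by the annihilation and creation directions. The empty state $z$ is $U$-chiral, the filled state $\tilde z$ is $\bar U$-chiral, and both lie in $S_0$.

We first examine the quadratic invariants. For $n=2$ the cone consists of two lines, which $G$ exchanges. An invariant of given order is therefore fixed by its value at $\lambda=(1,i)$. That value lies in the common kernel of the $N$ annihilation operators $\gamma^1_I+i\gamma_I^2$. Since $\dim S\otimes S=2^N$, this kernel is a line. So there is at most one quadratic invariant of each order, up to scale.

By (3.4) there is then a constant $\kappa\neq0$ with

$$B\equiv\int Q^{(U)}z^2=\kappa\int Q^{(\bar U)}\tilde z^2\ne0. \tag{4.3}$$

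The order $\ell$ of $B$ is even, so the line lies in the even part of $S\otimes S$. Hence there is no quadratic invariant of odd order.

Now define

$$X=z+\tilde z,\qquad {\cal S}_3=\int Q^{(U)}z^3+\kappa\int Q^{(\bar U)}\tilde z^3. \tag{4.4}$$

For a linear form $c$ on $S$, let $\delta_c$ shift each field $\varphi$ by the constant $c(\varphi)$. For $c\in S_0^*$ this shift commutes with the $Q_I$, and (4.3) gives

$$\delta_c{\cal S}_3=3\,c(X)\,B. \tag{4.5}$$

So ${\cal S}_3\ne0$, and it is invariant under every bosonic shift with $c(X)=0$.

For $\eta\in S_1^*$ we have $\{\delta_\eta,Q_I\}=\delta_{\eta\circ\gamma_I}$. If $\eta(\gamma_IX)=0$ for all $I$, then (4.5) shows that $\delta_\eta{\cal S}_3$ is a quadratic invariant. Its order $\ell-1$ is odd, so it vanishes.

By Theorem 2, ${\cal S}_3$ is a local action for the submultiplet

$$M=\mathbb CX\ \oplus\ {\rm span}(\gamma_IX)\ \oplus\ \partial\widehat M. \tag{4.6}$$

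The $N$ vectors $\gamma_IX$ are independent, because they span the forms of the two distinct degrees $1$ and $\ell-1$. Thus $M$ is a spinning particle multiplet with one complex coordinate. Its field content is $(1,N,{\rm d}-1,{\rm d}-N)$, with ${\rm d}=2^{\ell-1}$.

The real part of ${\cal S}_3$ is an interaction of dimension $N/4$. Any further coordinates can be placed in unconstrained superfields. ∎

For $N=8$ the multiplet (4.6) is $(1,8,7)$. So (4.4) extends the octonionic cubic action of [7] to every larger multiple of four.

We can also locate the first Poincaré invariant correction to the massless model of [2] itself, for $D\ge2$. All its fields are Lorentz vectors, so invariance under $-1\in O(1,D-1)$ forces $n\ge4$. By Theorem 2, a translation invariant interaction is an interaction of the submultiplet of positive dimension, for which $h=\frac12$. Then (3.6) gives

$$\Delta\ \ge\ N/4+2. \tag{4.7}$$

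Equality is attained whenever $4$ divides $N$. The momentum multiplet of [2] is a valise with ${\rm d}^2$ lower fermions for each spacetime direction, where ${\rm d}$ is now the ${\cal GR}({\rm d},N)$ dimension. Each irreducible summand has a chiral lower field for one of the two families of maximal $U$. So some $U$ has at least $2^{-N/2}{\rm d}^2\ge2$ chiral lower fields.

Choose two of them, $\pi_1^\mu$ and $\pi_2^\mu$. By (3.4),

$$\int Q^{(U)}\,(\pi_1\cdot\pi_2)^2 \tag{4.8}$$

is a non-zero Poincaré invariant of dimension $N/4+2$.

## 5. Coupling the Interactions to 1D Supergravity

Every action above can be made locally supersymmetric by the one-dimensional form of the ectoplasm method [15]. Let $L$ be even and of positive dimension, with $Q_IL=\partial Y_I$ and $Y_I$ homogeneous in dimension. By (3.1), $\partial$ annihilates $Q_IY_J+Q_JY_I-2\delta_{IJ}L$. This expression has positive dimension, so

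$$Q_IY_J+Q_JY_I=2\delta_{IJ}L. \tag{5.1}$$

Introduce an einbein $e$, inverse to that of [2], and gravitini $\chi^I$. Define the covariantization $F\mapsto[F]$ to fix the component fields, to respect products and functions, and to obey

$$\frac{d}{d\tau}[F]=e\,[\partial F]+\chi^I[Q_IF]. \tag{5.2}$$

This determines $[\partial F]$ recursively, since $Q_IF$ has lower dimension than $\partial F$. The local variations are

$$\delta\Phi_A=\alpha^I[Q_I\Phi_A],\qquad \delta\chi^I=\dot\alpha^I,\qquad\delta e=2\alpha^I\chi^I. \tag{5.3}$$

We claim that $\delta[F]=\alpha^I[Q_IF]$ for all $F$. Assume this for $F$ and $Q_JF$, and vary (5.2). The result is

$$e\big(\delta[\partial F]-\alpha^I[Q_I\partial F]\big)=\alpha^I\chi^J\,[\{Q_I,Q_J\}F]-\delta e\,[\partial F]=0, \tag{5.4}$$

so the claim follows by induction on dimension.

It gives $[\delta_1,\delta_2]\Phi_A=2\alpha_2^I\alpha_1^I[\partial\Phi_A]$. This is a reparametrization with parameter $\xi=2e^{-1}\alpha_2^I\alpha_1^I$, plus a supersymmetry with parameter $-\xi\chi^I$. On $e$ and $\chi^I$ the commutator gives $d(\xi e)/d\tau$ and $0$, which is the same transformation. The algebra therefore closes off shell.

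The local Lagrangian is

$${\cal L}=e\,[L]+\chi^I[Y_I]. \tag{5.5}$$

It is a density under reparametrizations, because each $[F]$ is a scalar. Equations (5.1)–(5.3) give

$$\delta{\cal L}-\frac d{d\tau}\big(\alpha^I[Y_I]\big)=\alpha^I\chi^J\,[\,2\delta_{IJ}L-Q_IY_J-Q_JY_I\,]=0. \tag{5.6}$$

Conversely, any action invariant under (5.3) reduces to a rigid invariant at $e=1$, $\chi^I=0$. The matter interactions that can be coupled to this supergravity are therefore exactly those of Theorem 2.

## 6. Prospects for Interacting $N$-Extended Particles

Our results assume finitely many fields, linear transformation laws and no central charge. They do not restrict nonlinear multiplets, or models whose transformation laws change with the background, such as the particles on conformally flat spaces in [16]. Table I shows that for $N\ge5$, a two-derivative off-shell particle in a general metric must give up one of our hypotheses.

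For multiplets other than valises, Theorem 2 describes the interactions by linear conditions on an explicit spanning set. We have not found a closed formula for their number. It would also be interesting to know whether the hidden $so(n)$ symmetry can classify deformations of the transformation laws.

## Appendix A: Clifford Identities

The first three identities follow directly from (2.1), and they also hold with the roles of $\mathbb C^N$ and $\mathbb C^n$ exchanged. The first is

$$[K(y,y'),\gamma_I(y'')]=(y'\cdot y'')\,\gamma_I(y)-(y\cdot y'')\,\gamma_I(y'). \tag{A.1}$$

For null vectors with $y_+\cdot y_-=1$,

$$K(y_+,y_-)=\tfrac12\sum_I\gamma_I(y_+)\gamma_I(y_-)-\tfrac N2=\tfrac N2-\tfrac12\sum_I\gamma_I(y_-)\gamma_I(y_+). \tag{A.2}$$

For $y\cdot y'=0$,

$$2K(y,y')=\sum_j\gamma(x_j,y)\gamma(x_j,y')+\sum_i\big(\gamma(u_i,y)\gamma(\bar u_i,y')+\gamma(\bar u_i,y)\gamma(u_i,y')\big), \tag{A.3}$$

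and the two factors in each term anticommute.

Finally, write $K^{ab}$ for the components of $K$. The quartic terms of $\sum J_{IJ}^2$ and $\sum (K^{ab})^2$ are $\frac12\gamma_I^a\gamma_J^a\gamma_I^b\gamma_J^b$ and $\frac12\gamma_I^a\gamma_I^b\gamma_J^a\gamma_J^b$, summed over $I<J$ and $a<b$. They cancel, leaving

$$-\sum_{I<J}J_{IJ}^2-\sum_{a<b}(K^{ab})^2=\tfrac18Nn(N+n-2). \tag{A.4}$$

On a module of highest weight $\Lambda$, the left side equals $|\Lambda+\rho|^2-|\rho|^2$ in the standard Euclidean norm.
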